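\documentclass[letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vkn}{V^{\CC}_{k,n}}
\newcommand{\gkn}{G^{\CC}_{k,n}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\fnorm}[1]{\lVert#1\rVert_{\mathrm F}}
\newcommand{\rl}{\underline{r}_0}

\title{An elementary proof of the packing lower bound in the Grassmann and Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henkel's lower bound for the minimal distance of codes in the complex
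Grassmann and Stiefel manifolds is proved without curvature and without
Stirling's formula. A single product of $k$ fractions gives both the bound
and its limit for large block length, for the two manifolds at once. The
bound is then transferred to space time codes with an explicit constant.
\end{abstract}

\section{Introduction}

The starting point of this note is Henkel's paper \cite{henkel} on packings
in the Stiefel manifold $\vkn$ and the Grassmann manifold $\gkn$. These are
the coding spaces for $k$ transmit antennas and block length $n$, with and
without channel knowledge at the receiver. Let $M$ be either of them, $D$ its
real dimension, and $\omega_D$ the volume of the unit ball in $\RR^D$. For a
rate $R>0$ put
\begin{equation}\label{e.def}
  \rl:=\Bigl(2^{-nR}\,\frac{\vol M}{\omega_D}\Bigr)^{1/D}.
\end{equation}
The main theorem of \cite{henkel} says that the geodesic minimal distance
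$\rl$ can be achieved at rate $R$, that $\rl$ is at least $2^{-nR/D}$, a
quantity increasing with $n$, and that $\rl\to\sqrt{k/2^{R/k}}$ as
$n\to\infty$. For $\gkn$ this limit is the asymptotic chordal
Gilbert--Varshamov bound found earlier by Barg and Nogin \cite{bn}.

The proof in \cite{henkel} has three parts. A curvature formula and Bishop's
comparison theorem bound the volume of balls. Two double inductions on
quotients of Gamma functions, one for each manifold, give
$\vol M\ge\omega_D$. A separate computation with Stirling's formula gives the
limit.

The purpose here is to shorten all three parts. The first follows from the
fact that the matrix exponential is a contraction on skew-Hermitian matrices.
The other two follow from one observation. When $n$ is raised by one,
$\vol M/\omega_D$ is multiplied by
\[
  \prod_{j=1}^{k}\frac{D+2j}{2(n-k)+2j},
\]
and each of these $k$ fractions is at least $1$ and tends to $k$.

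Section \ref{s.manifolds} fixes the metrics and volumes. Section
\ref{s.bounds} produces the codes and describes what is taken from earlier
work. Section \ref{s.analysis} proves the theorem and applies it to space time
codes, and Section \ref{s.conclusions} sums up.

\section{The two manifolds}\label{s.manifolds}

Throughout, $1\le k\le n$ and $m:=n-k$. As in \cite{henkel}, the group $U(n)$
carries the bi-invariant metric induced by the matrix norm
$\lVert X\rVert:=\fnorm{X}/\sqrt2$. For a closed subgroup $H$ with Lie algebra
$\mathfrak h$, the quotient $U(n)/H$ carries the metric for which the
projection is a Riemannian submersion. Its geodesic distance is denoted by $r$
and its base point by $o$. We use two textbook facts about such quotients (see
\cite{ghl} for background):
\begin{itemize}
\item The fibres are isometric to $H$, so
  $\vol(U(n)/H)=\vol U(n)/\vol H$.
\item The geodesics from $o$ are the curves $t\mapsto e^{tX}o$ with
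  $X\in\mathfrak h^\perp$. They have speed $\lVert X\rVert$, and every point
  is joined to $o$ by one of minimal length.
\end{itemize}

\subsection{Definitions and distances}

The manifold of orthonormal $k$-frames in $\CC^n$ and the manifold of
$k$-dimensional subspaces of $\CC^n$ are
\[
  \vkn=\frac{U(n)}{U(m)},\qquad \gkn=\frac{U(n)}{U(k)\times U(m)}.
\]
Their dimensions are
\begin{equation}\label{e.dim}
  D=2nk-\epsilon k^2,\qquad
  \epsilon=\begin{cases}1,&M=\vkn,\\ 2,&M=\gkn.\end{cases}
\end{equation}
For $n=k$ they reduce to $U(k)$ and to a point of volume $1$, respectively.

In coding one also uses the chordal distance $d$. It is $\fnorm{\Phi-\Psi}$
for two frames, and $\lVert\sin\vartheta\rVert_2$ for two subspaces with
principal angles $\vartheta$. The following comparison is proved in Appendix
\ref{a.distance}. It plays no part in the proof of the theorem and is needed
only for Corollary \ref{c.codes}.

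\begin{proposition}\label{p.distance}
In both manifolds, $r\le\frac\pi2\,d$ for all pairs of points.
\end{proposition}

\subsection{Volumes}

Euclidean unit balls satisfy $\omega_0=1$, $\omega_1=2$ and, for integers
$a,b\ge0$,
\begin{equation}\label{e.omega}
  \omega_{a+2}=\frac{2\pi}{a+2}\,\omega_a,\qquad
  \omega_{a+b}\le\omega_a\,\omega_b.
\end{equation}
The equality is the usual recursion. The inequality holds because the unit
ball of $\RR^a\times\RR^b$ lies in the product of the two unit balls.

The volumes $u_n:=\vol U(n)$ obey the classical rule
\begin{equation}\label{e.unitary}
  u_0=1,\qquad u_{n+1}=\sqrt2\,\pi\,\omega_{2n}\,u_n,
\end{equation}
whose derivation is recalled in Appendix \ref{a.volume}. In terms of them,
\begin{equation}\label{e.volumes}
  \vol\vkn=\frac{u_n}{u_m},\qquad \vol\gkn=\frac{u_n}{u_k\,u_m}.
\end{equation}

\section{A bound for the minimal distance}\label{s.bounds}

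\subsection{Volume of balls and existence of codes}

Here $M$ is either manifold, with $D>0$.

\begin{lemma}\label{l.ball}
An open geodesic ball of radius $\delta$ in $M$ has volume at most
$\omega_D\delta^D$.
\end{lemma}

\begin{proof}
By homogeneity we may take the centre to be $o$. The ball is then the image,
under $X\mapsto e^Xo$, of the ball of radius $\delta$ in the $D$-dimensional
Euclidean space $\mathfrak h^\perp$. The derivative of $X\mapsto e^X$ in the
direction $Y$ is
\[
  \int_0^1 e^{sX}\,Y\,e^{(1-s)X}\,ds.
\]
Its norm is at most $\lVert Y\rVert$, because both exponentials are unitary.
The projection onto $M$ does not increase lengths either. Hence
$X\mapsto e^Xo$ is $1$-Lipschitz and cannot increase $D$-dimensional volume.
\end{proof}

\begin{proposition}\label{p.codes}
There is a code $\mathcal C\subset M$ with $|\mathcal C|\ge2^{nR}$ and
geodesic minimal distance at least $\rl$.
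\end{proposition}

\begin{proof}
We use the Gilbert--Varshamov argument. Choose points at mutual distance at
least $\rl$ for as long as possible. By compactness this ends with a finite
set $\mathcal C$, and the open balls of radius $\rl$ around its points cover
$M$. By Lemma \ref{l.ball} and \eqref{e.def},
\[
  \vol M\le|\mathcal C|\,\omega_D\,\rl^{\,D}
  =|\mathcal C|\,2^{-nR}\vol M.\qedhere
\]
\end{proof}

\subsection{Relation to earlier work}

Lemma \ref{l.ball} is the estimate that \cite{henkel} derives from
nonnegative curvature. The contraction property of the exponential is well
known. Szarek \cite[Lemma 4]{szarek} used it to estimate covering numbers of
homogeneous spaces, and the proof above applies his idea to volumes.

The product displayed in the introduction already occurs in the last induction
step of \cite{henkel}, where it is used only to see that a quotient is at
least $1$. Two things are added here. The same product determines the limit,
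which removes the Stirling computation. Starting it at $n=k$ removes both
inductions over $k$.

For $\gkn$, Dai, Liu and Rider \cite{dlr} later found the exact volume of
chordal balls of radius at most $1$. Their asymptotics again use Stirling's
formula, and they do not treat $\vkn$.

Pitaval, Wei, Tirkkonen and Hollanti \cite{pwth} point out that published
volumes of these manifolds do not always match the intended metric. This is
relevant here, see Remark \ref{r.normalization}.

\section{The lower bound and its limit}\label{s.analysis}

\begin{theorem}[Henkel]\label{t.main}
Fix $k\ge1$ and $R>0$. Let $M=\vkn$ with $n\ge k$, or $M=\gkn$ with $n>k$.
Then $M$ contains a code with at least $2^{nR}$ points and geodesic minimal
distance at least $\rl$, and
\begin{equation}\label{e.lower}
  \rl\ge2^{-nR/D}.
\end{equation}
The right side of \eqref{e.lower} increases with $n$, and
\begin{equation}\label{e.limit}
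  \lim_{n\to\infty}\rl=\sqrt{\frac{k}{2^{R/k}}}.
\end{equation}
\end{theorem}

\begin{proof}
Proposition \ref{p.codes} gives the code. Since $D/n=2k-\epsilon k^2/n$
increases to $2k$, the quantity $2^{-nR/D}$ increases to $2^{-R/(2k)}$. Put
$\rho_m:=\vol M/\omega_D$, where $n=k+m$ and $m=0$ is allowed for both
manifolds. Then $\rl=2^{-nR/D}\rho_m^{1/D}$, so it remains to show that
$\rho_m\ge1$ and $\rho_m^{1/D}\to\sqrt k$.

Raising $m$ by one raises $D$ by $2k$. By \eqref{e.unitary} and
\eqref{e.volumes}, it multiplies $\vol M$ by $\omega_{2m+2k}/\omega_{2m}$.
Hence \eqref{e.omega} gives
\begin{equation}\label{e.ratio}
  \frac{\rho_{m+1}}{\rho_m}
  =\frac{\omega_{2m+2k}/\omega_{2m}}{\omega_{D+2k}/\omega_D}
  =\prod_{j=1}^{k}\frac{D+2j}{2m+2j}.
\end{equation}
Here $D$ is $2km+k^2$ or $2km$, so every fraction is at least $1$ and tends to
$k$ as $m\to\infty$.

The first property gives $\rho_m\ge\rho_0$. For a point $\rho_0=1$. For $U(k)$
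we have $\rho_0\ge1$, because $\sqrt2\,\pi>\omega_1$ and therefore, by
\eqref{e.unitary} and \eqref{e.omega},
\[
  u_k\ge\prod_{i=0}^{k-1}\omega_1\omega_{2i}
  \ge\omega_{1+3+\dots+(2k-1)}=\omega_{k^2}.
\]

The second property gives $\rho_{m+1}/\rho_m\to k^k$. Averaging the logarithms
of these ratios, we get $\rho_m^{1/m}\to k^k$. Since $m/D\to1/(2k)$, it
follows that $\rho_m^{1/D}\to\sqrt k$.
\end{proof}

\subsection{Remarks and consequences for space time codes}

\begin{remark}\label{r.normalization}
In this note $\vol$ always means Riemannian volume, which is what the covering
argument requires, both here and in \cite{henkel}. The value printed there for
$\vol\vkn$ is $\prod_{i=m+1}^{n}|S^{2i-1}|$. This is $2^{k/2}$ times the
Riemannian volume for the stated metric. For example, $U(1)$ has length
$\sqrt2\,\pi$ rather than $2\pi$. Inserting the printed value into
\eqref{e.def} multiplies $\rl$ by $2^{k/(2D)}$, which exceeds $1$ and tends to
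$1$. So \eqref{e.lower} and \eqref{e.limit} hold for that value too. For
$\gkn$ there is no discrepancy.
\end{remark}

\begin{remark}
For $\gkn$ the bound $\rl$ itself increases with $n$, as the tables in
\cite{henkel} suggest. Indeed, \eqref{e.ratio} gives
\[
  \rho_m=\prod_{i=0}^{m-1}\prod_{j=1}^{k}\frac{ki+j}{i+j},
\]
so $\rho_m^{2/D}$ is the geometric mean of these $km$ fractions. They are
nondecreasing in $i$, so their geometric mean is nondecreasing in $m$. The
product is the classical hook length expression for the degree of the
Grassmannian (see \cite{smirnov}), a fact we have not needed.
\end{remark}

In \cite{henkel} the minimal distance $\tilde d_0$ of a space time code at
constant power per time step is its chordal minimal distance multiplied by
$\sqrt{\mu n/k}$, with $\mu=1$ for $\vkn$ and $\mu=\frac12$ for $\gkn$.
Theorem \ref{t.main} and Proposition \ref{p.distance} give the following.

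\begin{corollary}\label{c.codes}
For all $k,n,R$ as in Theorem \ref{t.main} there are space time block codes of
rate at least $R$ with
\[
  \tilde d_0\ge\frac2\pi\sqrt{\frac{\mu n}{k}}\;\rl
  \ge\frac2\pi\sqrt{\frac{\mu n}{k}}\;2^{-nR/D}.
\]
\end{corollary}

For $\vkn$ with $k<n$, the corresponding statement in \cite{henkel} rests on a
local comparison of $r$ and $d$. That comparison is obtained for $k\le n/2$
from the Baker--Campbell--Hausdorff series. Proposition \ref{p.distance} is
global and has no restriction on $k$ and $n$.

\section{Conclusions}\label{s.conclusions}

The full lower bound of \cite{henkel} follows from the contraction property of
the exponential and the identity \eqref{e.ratio}. The identity also accounts
for the two constants in the theorem: its factors are at least $1$, which
gives \eqref{e.lower}, and they tend to $k$, which gives the factor $\sqrt k$
in \eqref{e.limit}. The Hamming upper bounds of \cite{henkel} are not part of
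this theorem and have not been considered.

\appendices

\section{The volume of the unitary group}\label{a.volume}

The quotient $U(n+1)/U(n)$ is the unit sphere $S^{2n+1}\subset\CC^{n+1}$. A
tangent vector $(it,z)\in i\RR\times\CC^n$ at the first basis vector has the
horizontal lift
\[
  X=\begin{pmatrix}it&-z^\dagger\\ z&0\end{pmatrix},\qquad
  \lVert X\rVert^2=\tfrac12t^2+|z|^2.
\]
At this point the quotient metric is thus the round metric with one direction
shortened by the factor $1/\sqrt2$. Both metrics are invariant, so their
volume elements differ by this factor everywhere. Therefore
\[
  \frac{u_{n+1}}{u_n}=\frac{|S^{2n+1}|}{\sqrt2}
  =\frac{(2n+2)\,\omega_{2n+2}}{\sqrt2}=\sqrt2\,\pi\,\omega_{2n},
\]
which is \eqref{e.unitary}.

\section{Comparison of $r$ and $d$}\label{a.distance}

We prove Proposition \ref{p.distance}. In $\gkn$ the standard formula
$r=\lVert\vartheta\rVert_2$ reduces it to $x\le\frac\pi2\sin x$ on
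$[0,\frac\pi2]$.

For real Stiefel manifolds, global comparisons of this kind are due to
Mataigne, Absil and Miolane \cite{mam}. The argument below for $\vkn$ uses a
positive diagonal block, as in the direct rotation of Davis and Kahan
\cite{dk}.

By invariance it suffices to compare $o=\binom{\One}{0}$ with an arbitrary
frame $\Phi=\binom PS$, where $P$ is $k\times k$. Their chordal distance
satisfies $d^2=2(k-\re\tr P)$. Complete $\Phi$ to a unitary matrix
\[
  W=\begin{pmatrix}P&Q\\ S&T\end{pmatrix}.
\]
The last $m$ columns may be multiplied on the right by any element of $U(m)$.
By the polar decomposition we may therefore take $T$ positive semidefinite.

Since $PP^\dagger=\One-QQ^\dagger$ and $T^\dagger T=\One-Q^\dagger Q$, the
singular values $\sigma_i$ of $P$ and of $T$ that differ from $1$ agree, with
multiplicities. Hence
\[
  m-\tr T=\sum_{i=1}^k\bigl(1-\sigma_i(P)\bigr)\le k-\re\tr P,
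\]
and so $\fnorm{W-\One}^2=2(n-\re\tr W)\le2d^2$.

Write $W=e^X$, where $X$ is skew-Hermitian with eigenvalues $i\xi_j$ and
$|\xi_j|\le\pi$. Then $|\xi_j|\le\frac\pi2|e^{i\xi_j}-1|$. The curve
$e^{tX}o$, $0\le t\le1$, joins $o$ to $\Phi$ and has length at most
$\lVert X\rVert$. Thus
\[
  r\le\frac{\fnorm X}{\sqrt2}
  \le\frac{\pi}{2\sqrt2}\,\fnorm{W-\One}\le\frac\pi2\,d.
\]

\end{document}
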